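\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dX}{\,{\rm d}\mathsf{x}}
\newcommand{\dz}{\,{\rm d}z}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\dxi}{\,{\rm d}\xi}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}

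\begin{document}

\title[Convergence to the minimal wave and logarithmic delay]{Convergence to the minimal wave and logarithmic delay for quasi-linear reaction-diffusion-advection equations with discontinuous coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Front-like weak solutions of monostable reaction-diffusion-convection equations of $p$-Laplacian type, with possibly discontinuous coefficients, are shown to converge to the traveling wave of minimal speed $c^*$, and the front is located up to $o(1)$. Its delay with respect to $c^*t$ is $\frac{3}{p\lambda}\log t$ for pulled waves, $\frac{1}{p\lambda}\log t$ at the pulled-pushed transition, and bounded for pushed waves, where $\lambda$ is the decay rate of the wave. For pulled radial fronts in $\R^N$ the delay is $\frac{N+2}{p\lambda}\log t$. In particular, Bramson's correction is obtained for $u_t=\Delta_pu^m+h(u)$ in the pseudo-linear case $m(p-1)=1$, for all $p>1$.
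\end{abstract}

\maketitle

{\let\thefootnote\relax
\footnote{{\bf MSC 2020}: 35B40; 35C07; 35K57; 35K59; 35K65.}
\footnote{{\bf Keywords}: Traveling waves; Bramson correction; Doubly nonlinear diffusion; Discontinuous coefficients; Variational principles.}}
\setcounter{footnote}{0}

\section{Introduction}

The minimal speed $c^*$ of a monostable equation is studied because the corresponding wave is expected to describe how solutions actually propagate. For $u_t=\Delta u+h(u)$ this is a classical theory. Kolmogorov, Petrovskii and Piskunov \cite{KPP} proved convergence in shape. Bramson \cite{Br} showed that the front lags behind $c^*t$ by $\frac{3}{2\lambda}\log t$, where $\lambda$ is the decay rate of the wave, and G\"artner \cite{Ga} found the coefficient $\frac{N+2}{2\lambda}$ in $\R^N$; see also \cite{NRR,AS}. Pushed fronts have a bounded delay \cite{Ro}, and at the transition between the two regimes the coefficient is $\frac1{2\lambda}$ \cite{Gi,AHR1,AHR2}.

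Less is known for the doubly nonlinear equation
\begin{equation}\label{dnl}
u_t=\Delta_pu^m+h(u).
\end{equation}
Audrito and V\'azquez \cite{AV} proved that $c^*$ is the spreading speed when $m(p-1)\ge1$ and $h$ is concave. Du, G\'arriz and Quir\'os \cite{DGQ}, after \cite{DQZ}, obtained convergence to the wave when $m(p-1)>1$ and $p\ge2$. In that range the wave has a free boundary, and there is no logarithmic delay on the line. Pulled fronts appear in the pseudo-linear case $m(p-1)=1$. There the equation has no linearization at $u=0$ unless $p=2$, and we know of no result on the delay.

Here we study the general equation
\begin{equation}\label{pde}
g(u)u_t+f(u)u_x=(d(u)|u_x|^{p-2}u_x)_x+h(u),\qquad x\in\R,\ t>0,\quad p>1.
\end{equation}
Guarnotta and Marcelli \cite{GM}, extending \cite{DJKZ}, constructed its traveling waves and estimated $c^*$ when all the coefficients may be discontinuous. A classification of the profiles is given in \cite{Ma}. These papers concern the ordinary differential equation for the profile. We prove that the minimal wave attracts the solutions of \eqref{pde}, and we determine the position of the front.

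The coefficients are Borel functions, and we assume the following, for some $C,k_2>0$ and $k_1<p-1$.
\begin{enumerate}[label={$({\rm H}_\arabic*)$},ref={${\rm H}_\arabic*$},series=H]
\item\label{H1} $f,g$ are bounded in $[0,1]$ and continuous at $0$, and $\inf g>0$.
\item\label{H2} $1/d$ is positive and locally bounded in $(0,1)$, $d(\xi)\le C\xi^{2-p}(1-\xi)^{-k_1}$ in $(0,1)$, and $d(\xi)\ge(1-\xi)^{k_2}/C$ in $[\frac12,1)$.
\item\label{H3} $h$ is continuous a.e., $1/h$ is locally bounded in $(0,1)$, $0\le h(\xi)\le C\xi(1-\xi)$ in $[0,1]$, and $h(\xi)\ge(1-\xi)/C$ in $[\frac12,1]$.
\item\label{H4} The limits $d_0:=\lim_{\xi\to0^+}\xi^{p-2}d(\xi)$ and $h_0:=\lim_{\xi\to0^+}h(\xi)/\xi$ exist.
\end{enumerate}
Thus $d$ may be degenerate or singular at both equilibria, and every coefficient may have infinitely many discontinuities. Put
\[
\alpha:=\frac1{p-1},\qquad \kappa:=d^\alpha h,\qquad \ell:=d_0h_0^{p-1},\qquad c_\ell:=\frac{f(0)+p'((p-1)\ell)^{1/p}}{g(0)}.
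\]
The number $c_\ell$ is the lower bound for $c^*$ found in \cite{GM}. When $c^*=c_\ell$ we also need a rate:
\begin{enumerate}[resume*=H]
\item\label{H5} $\ell>0$ and, for some $\vartheta\in(0,1)$, as $\xi\to0^+$,
\[
|f(\xi)-f(0)|+|g(\xi)-g(0)|+|\xi^{p-2}d(\xi)-d_0|+|h(\xi)/\xi-h_0|=O(|\log\xi|^{-2-\vartheta}).
\]
\end{enumerate}
In this case we set $\lambda:=\big(h_0/((p-1)d_0)\big)^{1/p}$.

On the line, the initial datum satisfies $0\le u_0\le1$, $1-u_0\in L^1(-\infty,0)$, and $u_0=0$ near $+\infty$. For $N\ge2$ and $f\equiv0$ we also consider radial solutions $0\le u\le 1$ of
\begin{equation}\label{pdeN}
g(u)u_t={\rm div}(d(u)|\nabla u|^{p-2}\nabla u)+h(u),\qquad x\in\R^N,\ t>0,
\end{equation}
with compactly supported datum, which spread in the sense that
\begin{equation}\label{spread}
\lim_{t\to\infty}\|1-u(\cdot,t)\|_{L^\infty(\{|x|\le c't\})}=0\quad\text{for some }c'>0.
\end{equation}
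Let $v$ be the profile of the minimal wave. Our main result collects Proposition \ref{p:wave} and Theorems \ref{t:pushed} and \ref{t:pulled}.

\begin{thm}\label{main}
Assume \eqref{H1}--\eqref{H4}, and let $u$ be any weak solution of \eqref{pde} with datum as above. In the following cases there is $x_\infty\in\R$ such that
\begin{equation}\label{conv}
\lim_{t\to\infty}\big\|u(\cdot,t)-v(\cdot-c^*t+\gamma\log t-x_\infty)\big\|_\infty=0 .
\end{equation}
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $c^*>c_\ell$, then \eqref{conv} holds with $\gamma=0$.
\item If $c^*=c_\ell$ and \eqref{H5} holds, then $v(z)\sim Cz^\nu e^{-\lambda z}$ as $z\to+\infty$, with $\nu\in\{0,\frac2p\}$, and \eqref{conv} holds with
\[
\gamma=\frac{3}{p\lambda}\quad\text{if }\nu=\frac2p,\qquad\qquad \gamma=\frac1{p\lambda}\quad\text{if }\nu=0.
\]
\end{enumerate}
Moreover, in case {\rm(2)} with $\nu=\frac2p$, every radial solution of \eqref{pdeN}--\eqref{spread} with compactly supported datum satisfies \eqref{conv}, as a function of $|x|$, with $\gamma=\frac{N+2}{p\lambda}$.
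\end{thm}

Conditions of KPP type imply $c^*=c_\ell$ and $\nu=\frac2p$ (Remark \ref{r:kpp}). This gives the following consequence for \eqref{dnl}.

\begin{cor}\label{cor}
Let $p>1$, $m(p-1)=1$ and $N\ge2$. Let $h\in C^2[0,1]$ be concave and positive in $(0,1)$, with $h(0)=h(1)=0$. Let $u$ solve \eqref{dnl} with $u_0\in C_c(\R^N)$, $0\le u_0\le1$, $u_0\not\equiv0$. Then, for every $\xi\in(0,1)$ and large $t$, the level set $\{u(\cdot,t)=\xi\}$ stays at bounded distance from the sphere
\[
|x|=c^*t-\frac{N+2}{p\lambda}\log t,\qquad c^*=p\,(m^2h'(0))^{1/p'},\quad\lambda=(m^{2-p}h'(0))^{1/p}.
\]
If $u_0$ is radial, then \eqref{conv} holds with $\gamma=\frac{N+2}{p\lambda}$.
\end{cor}

These results go beyond the papers quoted above in several respects:
\begin{itemize}
\item the numbers $\frac32$, $\frac12$, $\frac{N+2}2$ turn out to be the values at $p=2$ of $\frac3p$, $\frac1p$, $\frac{N+2}p$;
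\item Theorem \ref{main} holds for discontinuous coefficients and for every weak solution, and its proof uses neither uniqueness nor a comparison principle between arbitrary solutions;
\item no structural condition on $h$ and no monotonicity or steepness of $u_0$ is required (compare with \cite{AHR2});
\item case (1) includes slow diffusion on the line for all $p>1$.
\end{itemize}
The condition $\vartheta>0$ in \eqref{H5} cannot be dropped, since for $\vartheta=0$ the delay can change already in the semilinear case \cite{BH}. We do not treat the case $c^*=c_\ell$ with $\ell=0$, which can only be produced by convection. For non-radial solutions we obtain only the location of the front up to $O(1)$.

The main idea is to apply the variational principle of Benguria and Depassier \cite{BD1,BD2} to the parabolic equation. Let $X(\xi,t)$ be the position of the level $\xi$, and let $\rho$ solve the optimality condition of that principle. We show that the $\rho$-average of $X$ never moves more slowly than $c^*$, and that the excess measures the distance from the shape of the wave. When $c^*=c_\ell$, the weight $\rho$ is not integrable, and we damp it by an approximate heat kernel in dimension $n=1+p\nu$. The damping costs exactly $\frac{n}{p\lambda t}$ in speed, and the same kernel provides a matching barrier. As in \cite{NRR}, the shift is first identified at distance $\sqrt t$ ahead of the front and then carried back to it. Weights built from the wave were used, in a different way, in \cite{AHR1,AHR2}.

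Section 2 contains the properties of the minimal wave and of weak solutions. In Section 3 we pass to the level sets and prove a comparison result and the weighted identity. The heat kernel and the barriers are built in Section 4, and the convergence theorems are proved in Section 5.

\section{Waves, weak solutions and their properties}

Let $G(\xi):=\int_0^\xi g$ and $F(\xi):=\int_0^\xi f$. The bi-Lipschitz change of unknown $u\mapsto G(u)/G(1)$, together with $x\mapsto x-f(0)t/g(0)$, preserves the form of the equation, the hypotheses, $\lambda$ and $\nu$. So we assume from now on that
\[
g\equiv1,\qquad f(0)=0.
\]
We write $A\asymp B$ if $A/B$ lies between two positive constants, and $s_\pm:=\max\{\pm s,0\}$.

As in \cite{GM}, a wave of speed $c$ corresponds to a locally absolutely continuous solution of
\begin{equation}\label{ode}
\dot y=c-f-\kappa y^{-\alpha}\ \text{ a.e.},\qquad y>0\ \text{ in }(0,1),\qquad y(0^+)=y(1^-)=0.
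\end{equation}
Given $y$, we put
\[
\sigma:=(d/y)^\alpha,\qquad w(\xi):=\int_\xi^{1/2}\sigma,\qquad b:=h\sigma=c-f-\dot y,\qquad\rho(\xi):=\exp\Big(\alpha\int_\xi^{1/2}\frac by\Big).
\]
The profile $v$ is the inverse of $w$, extended by $1$ and $0$ if necessary. The weight $\rho$ is decreasing. It is the function that appears in \cite{BD2}.

\begin{prop}\label{p:wave}
There is $c^*\ge c_\ell$ such that \eqref{ode} is solvable if and only if $c\ge c^*$, and the solution is unique. For $c=c^*$ the following hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item $b\in L^1(0,1)$ and $\int_{1/2}^1(1-\xi)\sigma y^{-\varsigma}\dxi<\infty$ for some $\varsigma\in(0,1)$. In particular $w\in L^1(\frac12,1)$.
\item If $c^*>c_\ell$, then $y/\xi$ has a positive limit at $0$, and $\rho\le C\xi^{\eps-1}$ for some $\eps>0$.
\item If $c^*=c_\ell$ and \eqref{H5} holds, then, with $\mu:=c^*/p$ and some $\nu\in\{0,\frac2p\}$,
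\[
\frac{y(\xi)}{\mu\xi}=1-\frac{(p-1)\nu}{|\log\xi|}+O(|\log\xi|^{-1-\vartheta})\ \text{ as }\xi\to0^+,\qquad v(z)\sim Cz^\nu e^{-\lambda z}\ \text{ as }z\to+\infty.
\]
\end{enumerate}
\end{prop}

\begin{proof}
The first assertion is the usual shooting argument. Solve the equation backward from $y(1)=\delta\in(0,1)$. We have $\kappa\le C\xi^\alpha$ and $\frac{\rm d}{{\rm d}\xi}y^{p'}=p'((c-f)y^\alpha-\kappa)$. With $L:=1+\|c-f\|_\infty$ and $\kappa_0:=\inf_{[\xi,(1+\xi)/2]}\kappa$, this gives
\begin{equation}\label{ybounds}
\min\{(\kappa_0/2L)^p,\ \kappa_0(1-\xi)/4\}\le y(\xi)^{p'}\le\delta^{p'}+C(1-\xi).
\end{equation}
The distance between two solutions does not grow as $\xi$ decreases. Letting $\delta\to0$, we get a unique positive solution $y_c$ with $y_c(1^-)=0$, and $0\le y_c-y_{\tilde c}\le \tilde c-c$ for $c<\tilde c$. For large $c$ we have $y_c\le\xi$, while $y_c(0^+)>0$ if $c\le\int_0^1f$. Hence $\{c:y_c(0^+)=0\}$ is a closed half-line.

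By \eqref{ybounds}, $y$ is bounded below near $1$ by a power of $1-\xi$. Moreover $(1-\xi)\sigma\le Cb$ there, and $\int_\xi^1b=y(\xi)+\int_\xi^1(c-f)\le C(1-\xi)^{1/p'}$. Summing over dyadic intervals gives (i).

Put $s:=-\log\xi$ and $\varphi(s):=y/\xi$. If $y$ solves \eqref{ode}, then $\varphi$ is bounded and
\begin{equation}\label{phi}
\varphi'=\varphi+\kappa\xi^{-\alpha}\varphi^{-\alpha}+f-c .
\end{equation}
As $s\to\infty$, the right-hand side tends to $\Phi(\varphi)-c$, where $\Phi(\varphi):=\varphi+\ell^\alpha\varphi^{-\alpha}$ and $\inf\Phi=c_\ell$. Since $\varphi'\ge c_\ell-c+o(1)$, we get $c^*\ge c_\ell$.

Let $c^*>c_\ell$, and let $\mu_+$ be the largest root of $\Phi=c^*$. Boundedness forces $\limsup\varphi\le\mu_+$. Suppose that $\liminf\varphi<\mu'<\mu_+$, where we may assume $\Phi(\mu')<c^*$. Choose a small $\xi_0$ with $y(\xi_0)<\mu'\xi_0$. The same inequality holds for $y_c$ if $c<c^*$ is close to $c^*$. By \eqref{phi} it persists in $(0,\xi_0)$, against the minimality of $c^*$. So $\varphi\to\mu_+$, and $-\xi\dot\rho/\rho\to1-\Phi'(\mu_+)<1$. This proves (ii).

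In case (iii), $\Phi-c^*$ vanishes only at $\mu$, and $\Phi''(\mu)=p'/\mu$. Thus $\varphi\to\mu$, and $r:=\frac{p'}{2\mu}s(\mu-\varphi)$ satisfies
\[
sr'=r-r^2\big(1+O(\varphi-\mu)\big)+O(s^{-\vartheta}).
\]
Fix $\eps>0$. If $r<-\eps$ at a sufficiently large $s$, then $r$ blows up at a finite $s$, which is impossible. If $r>\eps$ at a sufficiently large $s$, then $r\to1$. So $r\to r_\infty\in\{0,1\}$ and $sr'=r-r^2+O(s^{-\vartheta})$. The linearizations at the two equilibria have coefficients $\pm1$ and $\vartheta<1$, whence $r-r_\infty=O(s^{-\vartheta})$. This is the expansion of $y$, with $\nu=2r_\infty/p$. As $\lambda=(\mu/d_0)^\alpha$, it yields
\begin{equation}\label{sigma}
\lambda\xi\sigma=1+\nu/s+O(s^{-1-\vartheta}),\qquad\lambda w=s+\nu\log s+{\rm const}+o(1),
\end{equation}
and the behavior of $v$ follows.
\end{proof}

From now on $c:=c^*$, and we are in case (ii) or (iii). In both cases $y\asymp\xi$ and $w\le C|\log\xi|$ in $(0,\frac12]$.

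\begin{rmk}\label{r:kpp}
Assume \eqref{H5}, $f\le0$ and $\kappa^{p-1}\le\ell\xi$. Then $\varphi=y_{c_\ell}/\xi$ satisfies $\varphi'\le\Phi(\varphi)-c_\ell$ and $\varphi(0^+)=0$. Comparison with the autonomous equation gives $\mu-\varphi\ge1/(Cs)$ for large $s$. Hence $c^*=c_\ell$ and $\nu=\frac2p$. The value $\nu=0$ also occurs for every $p$: if $f=0$, $d=(\xi(1-\xi))^{2-p}$ and $h=\xi(1-\xi)(p-1+2\xi)$, then $c^*=c_\ell=p$ and $v(z)=(1+e^z)^{-1}$.
\end{rmk}

Put $\U(\xi):=\int_0^\xi d^\alpha$, which is finite in $[0,1]$ by \eqref{H2}. In what follows, $N=1$ refers to \eqref{pde} and $N\ge2$ to radial solutions of \eqref{pdeN}.

\begin{defi}\label{d:sol}
A solution is a function $u\in C([0,\infty);L^1_{\rm loc}(\R^N))$, with $0\le u\le1$ and $u(\cdot,0)=u_0$, such that, setting $U:=\U(u)$:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\nabla U\in L^p(\R^N\times(0,T))$ for all $T$;
\item $u-\one_{\{x<0\}}$ if $N=1$, or $u$ if $N\ge2$, belongs to $L^\infty(0,T;L^1(\R^N))$ for all $T$;
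\item $G(u)_t+F(u)_x={\rm div}(|\nabla U|^{p-2}\nabla U)+h(u)$ in the sense of distributions.
\end{enumerate}
\end{defi}

This is the usual energy class \cite{AL}. Our results concern every such solution, however it is constructed. At a discontinuity of $h$, the symbol $h(u)$ may denote any measurable selection between the semicontinuous envelopes of $h$, as one obtains from regularized problems. The choice plays no role below: the envelopes obey the same bounds as $h$, and $\nabla U=0$ a.e.\ where $u$ takes values in a null set.

If $N\ge2$, we write $x>0$ for the radial variable. In all cases we set $\dX:=x^{N-1}\dx$, $\nn:=(N-1)/x$ and $J:=|U_x|^{p-2}U_x$. For a.e.\ $t$ the function $u(\cdot,t)$ is continuous and tends to $0$ at $+\infty$, and to $1$ at $-\infty$ if $N=1$. At such times, for $N=1$,
\begin{equation}\label{degree}
-\int k(u)u_x\dx=\int_0^1k\dxi
\end{equation}
whenever both integrals converge absolutely. Integrals involving $u_x$ are taken over $\{0<u<1\}$. Formula \eqref{degree} also holds for $N\ge2$ if $k=0$ in $(\xi',1)$ and $u\ge\xi'$ near the origin, for some $\xi'$.

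\begin{lemma}\label{l:chain}
Let $\psi(x,t,\xi)=\Xi(x,t,\Upsilon(\U(\xi),t))$, where $\Xi$ is $C^1$ with bounded support in $x$, and $\Upsilon$ is a Lipschitz vector function. Then, in the sense of absolutely continuous functions of $t$,
\[
\ddt\int\!\!\int_0^u\psi\dxi\dX=\int\Big[\int_0^u(\psi_t+f\psi_x)\dxi-J\,\partial_x\big(\psi(x,t,u)\big)+h(u)\psi(x,t,u)\Big]\dX .
\]
The lower limit $0$ may be replaced by any fixed level.
\end{lemma}

\begin{proof}
For $\psi=\zeta(x,t)B(\U(\xi))$, with $\zeta$ smooth and $B$ monotone and Lipschitz, this is the standard formula for testing the equation with $\zeta B(U)$; see \cite[Lemma 1.5]{AL} and \cite[Lemma 4]{Ca}. By linearity and density it holds for all $C^1$ functions of $(x,t,\U(\xi))$. In general we mollify $\Upsilon$. Its derivatives converge boundedly a.e., and $U_x=0$ a.e.\ where $(U,t)$ lies in a null set, so we can pass to the limit.
\end{proof}

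We describe the position of the level $\xi\in(0,1)$ by two functions, both non-increasing in $\xi$:
\[
X(\xi,t):=\int\big(\one_{\{u(x,t)>\xi\}}-\one_{\{x<0\}}\big)\dx,\qquad X^+(\xi,t):=\operatorname{ess\,sup}\{x:u(x,t)>\xi\},
\]
with $X^+:=0$ if the set is null. The difference $X^+-X\ge0$ is the measure of $\{x<X^+:u\le\xi\}$. The next two lemmas allow us to pass from $X$ to $X^+$, and then to $u$.

\begin{lemma}\label{l:flat}
Let $U_x(\cdot,t)\in L^p$, let $0<\xi'<\xi<\xi''<1$, and let $\tilde\sigma$ be positive and bounded in $[\xi',\xi'']$. If $N\ge2$, assume that $u(\cdot,t)>\xi$ near the origin. If
\[
\eps:=\int_{\{\xi'<u<\xi''\}}|1+\tilde\sigma(u)u_x|\dx<\min\Big\{\int_{\xi'}^\xi\tilde\sigma,\ \int_\xi^{\xi''}\tilde\sigma\Big\},
\]
then $X^+(\xi,t)-X(\xi,t)\le\eps$.
\end{lemma}

\begin{proof}
Let $x^-\le x^+$ be the first and last points where $u=\xi$. If $u$ left $(\xi',\xi'')$ between them, it would pass upward from $\xi'$ to $\xi$ or from $\xi$ to $\xi''$, against the bound on $\eps$. Hence $X^+-X\le x^+-x^-=\int_{x^-}^{x^+}(1+\tilde\sigma u_x)\dx\le\eps$.
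\end{proof}

\begin{lemma}\label{l:DG}
Let $\mathsf s(t)$ be Lipschitz for large $t$, and assume \eqref{spread} if $N\ge2$. Suppose that, for every $\xi\in(0,1)$, both $X(\xi,\cdot)-\mathsf s$ and $X^+(\xi,\cdot)-\mathsf s$ tend to $w(\xi)$ in measure on $[T,T+1]$ as $T\to\infty$. Then $\|u(\cdot,t)-v(\cdot-\mathsf s(t))\|_\infty\to0$.
\end{lemma}

\begin{proof}
We use De Giorgi's iteration. Fix $\xi$ and a small $\eps>0$. Let $R_i$ be the square of half-side $\eps(1+2^{-i})$ centered at $(x_0,t_0)$, with $x_0\ge2$ if $N\ge2$. Put $\xi_i:=\xi-\eps+2^{-i}\eps$, $A_i:=R_i\cap\{u<\xi_i\}$ and $V:=(\U(\xi_i)-U)_+$, and let $\zeta$ be a cut-off between $R_{i+1}$ and $R_i$. Lemma \ref{l:chain} with the test function $-x^{1-N}\zeta^pV$ and Young's inequality give
\[
\sup_t\int\zeta^p\!\int_{\min\{u,\xi_i\}}^{\xi_i}(\U(\xi_i)-\U)\dxi\dx+\iint|(\zeta V)_x|^p\dx\dt\le C^{i+1}|A_i| .
\]
On $A_{i+1}$, the inner integral is at least $4^{-i}/C$ and $V\ge2^{-i}/C$. So each time section of $A_{i+1}$ has measure at most $C^{i+1}|A_i|$. Since $\|\zeta V\|_\infty\le C\|(\zeta V)_x\|_p$, the set of times with a non-empty section also has measure at most $C^{i+1}|A_i|$. Thus $|A_{i+1}|\le C^{i+1}|A_i|^2$. It follows that $u\ge\xi-\eps$ in $\bigcap R_i$ if $|A_0|$ is below a threshold independent of $(x_0,t_0)$.

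By assumption, this applies for large $t_0$ to all $x_0\le\mathsf s(t_0)+w(\xi)-C_1\eps$, where $C_1$ depends only on $\mathsf s$. If $N\ge2$, the points $x\le2$ are covered by \eqref{spread}. Symmetrically, $u\le\xi+\eps$ for $x\ge\mathsf s(t)+w(\xi)+C_1\eps$. By continuity in $L^1_{\rm loc}$, these bounds hold at every large time. We conclude by using finitely many levels and the uniform continuity of $v$.
\end{proof}

\section{Reduction to the level sets}

A smooth solution of \eqref{pde} with $u_x<0$ satisfies $X_t=f+Y_\xi+h|X_\xi|$, where $Y=d|X_\xi|^{1-p}$. In this form the coefficients depend only on the independent variable. This suggests the following notion.

\begin{defi}\label{d:bar}
A barrier on $[t_0,\infty)$ is a function $\bar X(\xi,t)$, $\xi\in(0,1]$, with $\bar X(\frac12,\cdot)$ locally Lipschitz and $-\bar X_\xi=\bar\sigma:=(d/\bar Y)^\alpha$, such that a.e.
\begin{equation}\label{bar}
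\bar X_t\ge f+\bar Y_\xi+h\bar\sigma-\mathcal K,\qquad\mathcal K:=\one_{\{\bar X\ge1\}}\frac{N-1}{\bar X+2}\,\bar Y\bar\sigma .
\end{equation}
Here $\bar Y$ is absolutely continuous in $\xi$ and Lipschitz in $t$ on compact subsets of $(0,1]\times[t_0,\infty)$, and $\bar Y\asymp\xi$ in $(0,1]$ on bounded time intervals.
\end{defi}

We put $\HH(s):=\min\{s^2,|s|\}$ and $P^{\langle p-1\rangle}:=|P|^{p-2}P$.

\begin{prop}\label{p:comp}
If $\bar X$ is a barrier and $u(\cdot,t_0)\le\xi$ a.e.\ in $\{x>\bar X(\xi,t_0)\}$ for all $\xi$, then the same holds at every $t\ge t_0$.
\end{prop}

\begin{proof}
We work on a bounded time interval. There, by \eqref{H2} and \eqref{H3},
\[
h\le C\bar Y,\qquad \bar\sigma\le\frac C{\xi(1-\xi)},\qquad h\bar\sigma\le C .
\]
Let $\eta\in C^2(\R)$ be non-decreasing, equal to $s_+^3$ for $s\le1$ and constant for $s\ge2$. For a small $\eps>0$, write $\eta=\eta_1+\eta_2$, with $C^2$ functions such that $\eta_1\ge0$ is supported in $[0,\eps]$, while $\eta_2$ is non-decreasing and vanishes for $s\le\eps/2$. Let $\omega(\xi)$ increase linearly from $0$ to $1$ in $[\delta,2\delta]$ and be constant elsewhere. Put
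\[
\phi:=x-\bar X(u,t),\qquad\bar P:=-U_x/\bar Y(u,t)^\alpha,
\]
so that $\phi_x=1-\bar P$ and $J=-\bar Y\bar P^{\langle p-1\rangle}$. In this proof $\iint$ stands for $\int\!\int_0^u\cdot\dxi\dX$, with $\eta$ evaluated at $x-\bar X(\xi,t)$. Single integrals are in $\dX$ and are evaluated at $\xi=u$. We must show that $\mathcal E:=\iint\eta$, which is finite and vanishes at $t_0$, vanishes identically.

We apply Lemma \ref{l:chain} to $\psi=\omega\eta$. No cut-off in $x$ is needed, since $0\le\psi\le Cu\one_{\{x>\bar X(1,t)\}}$. Dropping the non-positive term which contains $\omega'$, and using \eqref{bar}, we get
\[
\ddt\iint\omega\eta\le\iint\omega\eta'(\mathcal K-\bar Y_\xi-h\bar\sigma)+\int\omega\big[h\eta+\bar Y\eta'\bar P^{\langle p-1\rangle}(1-\bar P)\big].
\]
For $k=\omega\bar Y$ or $k=\omega h$, and $\zeta=\eta'$ or $\zeta=\eta_1$, integrating the $x$-derivative of $x^{N-1}\int_0^uk\bar\sigma\zeta\dxi$ gives $\int k\zeta\bar P=\iint k\bar\sigma(\zeta'+\nn\zeta)$. Hence, after an integration by parts in $\xi$,
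\begin{align*}
-\iint\omega\eta'\bar Y_\xi&=-\int\omega\bar Y\eta'(1-\bar P)+\iint\omega'\bar Y\eta'-\iint\nn\,\omega\bar Y\bar\sigma\eta',\\
-\iint\omega\eta'h\bar\sigma&\le-\iint\omega\eta_1'h\bar\sigma=-\int\omega h\eta_1\bar P+\iint\nn\,\omega h\bar\sigma\eta_1 .
\end{align*}
The term with $\omega'$ is $O(\delta|\log\delta|^{N-1})$. The terms with $\mathcal K$ and $\nn$ add up to at most $C\mathcal E$. Indeed, where $\bar X\ge1$ we have $\mathcal K\eta'\le\nn\bar Y\bar\sigma\eta'$ and $\nn h\bar\sigma\eta_1\le C\eta$. Where $\bar X<1$ we have $\mathcal K=0$, and $h\eta_1\le\bar Y\eta'$ if $\eps$ is small. Since $(1-\bar P)(1-\bar P^{\langle p-1\rangle})\ge\HH(1-\bar P)/C$, the remaining integrand is at most $\omega$ times
\[
-\bar Y\eta'\HH(1-\bar P)/C+h\eta_1|1-\bar P|+h\eta_2\le Ch\bar\phi^4,\qquad\bar\phi:=\min\{\phi_+,1\}.
\]
Here we used the smallness of $\eps$ when $|1-\bar P|\ge1$, and Young's inequality otherwise.

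Finally, the bound on $\bar\sigma$ gives $x-\bar X(\xi,t)\ge\bar\phi/2$ when $\phi>0$ and $0\le u-\xi\le u(1-u)\bar\phi/C$. Thus $h\bar\phi^4\le C\int_0^u\eta\dxi$. Letting $\delta\to0$ we obtain $\mathcal E(t)\le C\int_{t_0}^t\mathcal E$, so $\mathcal E\equiv0$.
\end{proof}

We measure the delay of each level by
\[
\theta:=ct+w-X,\qquad\underline\theta:=ct+w-X^+\le\theta .
\]
Likewise we write $\bar X=ct+w-\bar\theta$ and $\bar\theta_\xi=-\sigma q$. Then $\bar\sigma=(1-q)\sigma$ and $\bar Y=y(1-q)^{1-p}$, and \eqref{bar} becomes
\begin{equation}\label{bar2}
\bar\theta_t\le-(\bar Y-y)_\xi+bq+\mathcal K .
\end{equation}
The levels above $\frac12$ can be handled once and for all. By Proposition \ref{p:wave}(i), the function
\[
E(\xi):=1+\int_\xi^1\Big(1+\int_{1/2}^{\xi'}\sigma y^{-\varsigma}\Big)\,{\rm d}\xi',\qquad\tfrac12\le\xi\le1,
\]
is bounded. Put $E_0:=E(\frac12)$.

\begin{lemma}\label{l:left}
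Let $\bar\theta$ be given for $\xi\le\frac12$, and put $\delta(t):=(\bar Y-y)(\frac12,t)/E_0$. Suppose that
\[
\delta>0,\qquad\alpha E_0|\dot\delta|\le\delta^{2-\varsigma},\qquad\bar\theta_t(\tfrac12,t)\le\delta .
\]
Extend $\bar\theta$ by setting $\bar Y:=y+\delta E$ for $\xi>\frac12$. Then \eqref{bar2} holds for $\xi>\frac12$, even without $\mathcal K$. Moreover $\bar\theta(\xi,t)=\bar\theta(\frac12,t)-\Delta(\xi,\delta(t))$, where $0\le\Delta\le w_-$, and $\Delta$ decreases to $0$ as $\delta$ decreases to $0$.
\end{lemma}

\begin{proof}
We have $q=1-(1+\delta E/y)^{-\alpha}\in(0,1)$ and $\Delta=\int_{1/2}^\xi\sigma q$. Furthermore
\[
|q_t|\le\alpha(\delta E/y)^\varsigma|\dot\delta|/\delta\le\delta y^{-\varsigma}.
\]
So $\bar\theta_t\le\delta(1+\int_{1/2}^\xi\sigma y^{-\varsigma})=-(\bar Y-y)_\xi$.
\end{proof}

We set $\Delta:=0$ for $\xi\le\frac12$. A first application gives rough bounds.

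\begin{lemma}\label{l:rough}
We have $\underline\theta\ge-C-w_-$ in $(0,1)$, and $\theta\le C(1+t)+w$ in $(0,\frac12]$.
\end{lemma}

\begin{proof}
Take $\delta=t^{-1-\varsigma}$, $\bar\theta(\frac12,t)=2E_0\int_t^\infty\delta$, and $\bar Y=y+2E_0\delta\xi$ for $\xi\le\frac12$. There $q\ge0$ and $q_t\le0$, so \eqref{bar2} holds without $\mathcal K$. Lemma \ref{l:left} applies for large $t$. After a translation in $t$ and $x$, Proposition \ref{p:comp} gives the first bound.

For the second one it is enough to know that $X(\frac12,t)\ge-C(1+t)$, which is obvious if $N\ge2$. If $N=1$, integrating the equation gives $\ddt\int_0^1X\dxi\ge\int_0^1f$. It remains to use $\frac12X(\frac12,t)\ge\int_0^1X-\int_0^{1/2}X^+$ and the first bound.
\end{proof}

We come to the weighted identity. Put
\[
P:=-\sigma(u)u_x,\qquad\B(P):=1-p'P+\alpha|P|^p .
\]
The function $\B$ is convex and non-negative. It vanishes only at $P=1$, that is, where $u$ has the slope of the wave, and $\B''(1)=p$.

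\begin{prop}\label{p:id}
Let $N=1$. Let $\omega>0$ and $j$ be locally Lipschitz in $(0,1)\times[t_1,t_2]$, with $j(0^+,t)=j(1^-,t)=0$. Put
\[
\kk:=-(p-1)\omega_\xi\,y/\sigma,\qquad e:=h\omega-\kk-j,\qquad R:=\omega_t+j_\xi .
\]
Suppose that $\frac12h\omega\le\kk\le h\omega$, $|j|\le h\omega$ and $\omega+|\omega_t|+|j_\xi|\le\bar\omega(\xi)$, where $\bar\omega$ is non-increasing and $\bar\omega(1+|w|)\in L^1(0,1)$. Then
\begin{equation}\label{id}
\ddt\int_0^1\omega\theta\dxi=\int_0^1R\,\theta\dxi-\int\big[\kk\,\B(P)+e\,(1-P)\big]\dx,
\end{equation}
where $\kk$ and $e$ are evaluated at $\xi=u(x,t)$.
\end{prop}

\begin{proof}
Apply Lemma \ref{l:chain} to $\psi=\zeta(x/L)\,\omega(T_\delta\xi,t)$, where $\zeta$ is a cut-off and $T_\delta$ is the projection onto $[\delta,1-\delta]$. Let $L\to\infty$, using $J\in L^{p'}$, and then let $\delta\to0$. The gradient term converges monotonically. The other terms converge by Lemma \ref{l:rough} and dominated convergence, since $h\bar\omega\le C(1-\xi)\int_0^\xi\bar\omega$. As $-\omega_\xi d|u_x|^p=\alpha\kk|P|^p$, we obtain
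\[
\ddt\int_0^1\omega X\dxi=\int_0^1(\omega_tX+\omega f)\dxi+\int\big(h\omega+\alpha\kk|P|^p\big)\dx .
\]
In particular $h\omega(1+|P|^p)$ is integrable. Next, multiply \eqref{ode} by $\omega$ and integrate by parts. Since $\omega y$ vanishes at both ends, \eqref{degree} gives
\[
\int_0^1\omega(c-f)\dxi=\int_0^1(h\omega+\alpha\kk)\sigma\dxi=\int(h\omega+\alpha\kk)P\dx .
\]
Finally, $\int j_\xi X\dxi=\int j\dx$ and $\int j_\xi w\dxi=\int j\sigma\dxi=\int jP\dx$ by Fubini's theorem. Combining these identities gives \eqref{id}.
\end{proof}

The last integral in \eqref{id} will be estimated with the following elementary inequalities.

\begin{lemma}\label{l:elem}
There are $\delta_0,c_0,C>0$, depending only on $p$, such that for $P\in\R$, $0\le q\le\delta_0$ and $s:=1-(1-q)P$,
\begin{gather}
|s|\le C\delta^{-1}\HH(s)+\delta P\qquad\text{if }0<\delta\le1,\label{e1}\\
\B(P)+(pq+\delta)(1-P)\ge c_0\HH(s)-\Big(\frac p2q^2+C(q^3+q|\delta|+\delta^2)\Big)P\qquad\text{if }|\delta|\le\delta_0.\label{e2}
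\end{gather}
\end{lemma}

\begin{proof}
If $|s|\ge\frac12$, then $\HH(s)\asymp1+|P|\le C\B(P)$, and both inequalities hold for small $\delta_0$. If $|s|\le\frac12$, then $P\ge\frac12$, and \eqref{e1} is Young's inequality. Expanding at $P=1/(1-q)$, we see that the left-hand side of \eqref{e2} is at least
\[
-\tfrac p2q^2-C(q^3+q|\delta|)-C(q^2+|\delta|)|s|+2c_0s^2 .
\]
Now use $q^2\le q^2P+q^2|s|$, Young's inequality, and $1\le2P$.
\end{proof}

\section{Approximate heat kernel and barriers}

In this section $c=c_\ell$ and \eqref{H5} holds. We regard functions of $\xi$ also as functions of $z=w(\xi)$, so that $\partial_\xi=-\sigma\partial_z$ and $z\ge0$ means $\xi\le\frac12$. Put
\[
n:=1+p\nu\in\{1,3\},\qquad K:=\frac{p\lambda}2,\qquad D_0:=\frac{(p-1)\mu}\lambda,\qquad\gamma_N:=\frac{N-1}{p\lambda},\qquad\gamma:=\frac n{2K}+\gamma_N,
\]
and, for $z\ge0$,
\[
\m:=\rho/\sigma,\qquad a:=(p-1)\rho y,\qquad D:=a/\m,\qquad\LL\Gamma:=\m^{-1}(a\Gamma_z)_z .
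\]
The measure $\rho\dxi$ becomes $\m\dz$, and $a_z/\m=pb-(p-1)(c-f)$. By Proposition \ref{p:wave}(iii) and \eqref{sigma}, for $z\ge0$ we have $D\asymp b\asymp1$, $\m\asymp(1+z)^{n-1}$, and
\begin{equation}\label{asy}
\begin{gathered}
|D-D_0|+|b-\lambda D_0|\le\frac C{1+z},\qquad\frac{a_z}a=\frac{n-1}{1+z}+O\big((1+z)^{-1-\vartheta}\big),\\
\m=\m_0(1+z)^{n-1}\big(1+O((1+z)^{-\vartheta})\big),\qquad\m_0>0.
\end{gathered}
\end{equation}
So $\LL$ is close to $D_0$ times the radial Laplacian in dimension $n$.

Let $\beta:=\vartheta/10$, and let $A\ge1$ be a constant, to be fixed in Proposition \ref{p:bar}. For large $t$ and $z\ge0$ set
\begin{gather*}
S(z):=\frac1{a(z)}\Big(A+\int_0^z\m(\zeta)\big(1+A(1+\zeta)^{-\vartheta}\big)\,{\rm d}\zeta\Big),\qquad\Lambda(t):=\frac n{2t}(1-t^{-\beta}),\\
Q(z,t):=\min\{\Lambda(t)S(z),\,t^{\beta-1/2}\},\qquad\chi(t):=\frac n2\log t+\frac{n+2}{2\beta}\,t^{-\beta}.
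\end{gather*}
Note that $\dot\chi=\Lambda-t^{-1-\beta}$. Put $Q:=0$ for $z<0$, and define
\[
\Gamma(z,t):=\exp\Big(-\chi(t)-\int_0^zQ(\zeta,t)\,{\rm d}\zeta\Big),\qquad\Theta:=-K^{-1}\log\Gamma+\gamma_N\log t .
\]
By \eqref{asy} we have $S\asymp1+z$ and $S=\frac z{nD_0}+O((1+z)^{1-\vartheta})$, while $S_z$ is bounded and tends to $\frac1{nD_0}$. We record the immediate consequences.
\begin{enumerate}[label={$(\Gamma_\arabic*)$},ref={$\Gamma_\arabic*$}]
\item\label{G1} For $z\ge0$ we have $Q\asymp\min\{(1+z)/t,\,t^{\beta-1/2}\}$, $|Q_z|\le C/t$ and $Q_t\le0$.
\item\label{G2} $t^{n/2}\Gamma(\zeta\sqrt t,t)\to e^{-\zeta^2/(4D_0)}$ locally uniformly in $\zeta\ge0$. Moreover $0\le\Theta-\gamma\log t\le Ct^{-\beta}+C(1+z_+)^2/t$.
\item\label{G3} $\int_0^\infty\m\Gamma(1+z)^k\dz\le C_kt^{k/2}$ for every $k>-1$. The contribution of $z\ge t^{1/2+\beta/4}$ decays faster than any power of $t$.
\end{enumerate}

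\begin{lemma}\label{l:Gamma}
For large $t$ and a.e.\ $z>0$,
\[
\Gamma_t-\LL\Gamma\ge\frac A{4t}\,\varpi\,\Gamma,\qquad\varpi(z,t):=(1+z)^{-\vartheta}+\min\{1,z/t\}.
\]
\end{lemma}

\begin{proof}
We have
\[
(\Gamma_t-\LL\Gamma)/\Gamma=-\dot\chi-\int_0^zQ_t+\m^{-1}(aQ)_z-DQ^2 .
\]
Let $L\asymp t^{1/2+\beta}$ be the point where $\Lambda S=t^{\beta-1/2}$. For $z\le L$,
\begin{equation}\label{gain}
\begin{aligned}
-\dot\Lambda\int_0^zS-D\Lambda^2S^2&=\frac{z^2}{4D_0t^2}\big[1-(1+\beta)t^{-\beta}-(1-t^{-\beta})^2\big]+O(t^{-2}L^{2-\vartheta})\\
&\ge\frac{z^2}{8D_0t^{2+\beta}}-Ct^{-1-3\beta}.
\end{aligned}
\end{equation}
The other two terms add up to $t^{-1-\beta}+A\Lambda(1+z)^{-\vartheta}$. Since $\Lambda\ge\frac1{4t}$ and $L/t^2=o(t^{-1-\beta})$, the claim follows for $z\le L$.

For $z>L$ we have $-\int_0^zQ_t\ge-\dot\Lambda\int_0^LS$, $Q=\Lambda S(L)$, $D=D_0+O(1/L)$ and $\m^{-1}(aQ)_z=O(1/t)$. The computation \eqref{gain} at $L$ gives $(\Gamma_t-\LL\Gamma)/\Gamma\ge t^{\beta-1}/C-C/t$, which is enough.
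\end{proof}

\begin{prop}\label{p:bar}
The constant $A$ can be chosen so that the following holds. Fix $r\in(0,1]$ and finitely many numbers $c_l>0$. If $t_0$ is large and $-(1-r^2)t_0\le\tau_l\le t_0$, then, for every $k\ge0$, the function
\[
\bar\theta:=-K^{-1}\log W+\gamma_N\log t+t^{-\beta}-k(2-t^{-1/2}),\qquad W:=\sum_lc_l\Gamma(z,t+\tau_l),\quad z\ge0,
\]
extended as in Lemma \ref{l:left}, defines a barrier on $[t_0,\infty)$, with $\delta\asymp1/t$.
\end{prop}

\begin{proof}
For $t\ge t_0$ the times $t_l:=t+\tau_l$ lie in $[r^2t,2t]$. With $\pi_l:=c_l\Gamma(z,t_l)/W$ we have $q=\bar\theta_z=K^{-1}\sum\pi_lQ(z,t_l)$. By \eqref{G1},
\[
0<q\le C\min\{(1+z)/t,\,t^{\beta-1/2}\},\qquad|q_z|\le Ct^{2\beta-1}.
\]
Let first $k=0$. Write $\bar Y-y=(p-1)y(q+\mathcal N(q))$, where $\mathcal N$ is smooth and $0\le\mathcal N(q)=\frac p2q^2+O(q^3)$. Since $\frac p2\lambda D_0=KD_0$, the definition of $\rho$ and \eqref{asy} give
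\[
-(\bar Y-y)_\xi+bq=\m^{-1}\big(a(q+\mathcal N)\big)_z-b\mathcal N=\LL\bar\theta-KDq^2+O\Big(q|q_z|+q^3+\frac{q^2}{1+z}\Big).
\]
The error is $O(t^{-1-2\beta})$. By Lemma \ref{l:Gamma},
\[
\LL\bar\theta-KDq^2-\bar\theta_t=\frac{W_t-\LL W}{KW}-\frac{\gamma_N}t+\beta t^{-1-\beta}\ge\frac{A\varpi}{16Kt}-\frac{\gamma_N}t+\beta t^{-1-\beta}.
\]
For large $t_0$ we have $ct/2\le\bar X\le ct+z-2$. Also $\bar Y\bar\sigma=\alpha D(1-q)^{2-p}$ and $(N-1)\alpha D_0/c=\gamma_N$. Hence
\[
\mathcal K\ge\gamma_N/t-C_1\varpi/t-Ct^{-1-2\beta},
\]
where $C_1$ depends only on the equation. So \eqref{bar2} holds for $z>0$ if $A\ge16KC_1$.

At $z=0$ put $\bar\Lambda:=\sum\pi_l\Lambda(t_l)\ge\frac1{8t}$. Then $\delta$ is an increasing function of $\bar\Lambda$, and
\[
\delta\ge\frac{a(0)q(0,t)}{E_0}=\frac{A\bar\Lambda}{KE_0},\qquad\delta\asymp\frac1t,\qquad|\dot\delta|\le\frac C{t^2},\qquad\bar\theta_t\le\frac{\bar\Lambda}K+\frac{\gamma_N}t .
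\]
Thus Lemma \ref{l:left} applies if also $A\ge E_0(1+8K\gamma_N)$.

Finally, the term with $k$ lowers $\bar\theta_t$ by $\frac k2t^{-3/2}$, while for $z\ge0$ it lowers $\mathcal K$ by at most $Ckt^{-2}$.
\end{proof}

After a shift in time, which does not affect \eqref{spread} or \eqref{conv} except for the values of $c'$ and $x_\infty$, we may suppose that the datum is prescribed at a large time. Taking $W=\Gamma$ and $k$ large, we obtain from Proposition \ref{p:comp}
\begin{equation}\label{apriori}
\theta\ge\underline\theta\ge\Theta-C_0-\Delta(\xi,\delta_*(t))\ge\gamma\log t-C_0-w_-,
\end{equation}
where $\delta_*$ is the function $\delta$ of this barrier.

We now use $\Gamma$ as a weight. If $N=1$, put $\hat\rho:=\rho$ and $\eps_1:=C':=0$. If $N\ge2$, fix $\xi_1\in[\frac34,1)$ and put $\xi_2:=\frac{1+\xi_1}2$ and $\hat\rho:=\rho\zeta_1$, where $\zeta_1$ decreases linearly from $1$ to $0$ in $[\xi_1,\xi_2]$ and is constant elsewhere. In this case $\eps_1:=\sup_{[\xi_1,1)}y$, and $C'$ denotes constants which may depend on $\xi_1$. In both cases
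\begin{equation}\label{M}
M(\xi):=\int_\xi^1\hat\rho\le Ch\hat\rho\ \text{ for }z<0,\qquad\frac M\m=\frac zn+O\big((1+z)^{1-\vartheta}\big)\ \text{ for }z\ge0 .
\end{equation}

\begin{lemma}\label{l:id}
Assume \eqref{spread} if $N\ge2$. Let $\tau=t$ or $\tau={\rm const}-t$, and put
\[
\omega:=\hat\rho\,\Gamma(z,\tau),\qquad\kk:=h\omega-(aQ\Gamma)(z,\tau),\qquad \kk':=(1-C't^{-1/2})\kk .
\]
Let $j$ be locally Lipschitz, with $j(0^+,t)=j(1^-,t)=0$, $|j|\le h\omega$ and $|j_\xi|\le C\omega$. Put $e:=h\omega-\kk-j$ and $R:=\omega_t+j_\xi$. Then, for large $t$ and $\tau$,
\begin{equation}\label{id2}
\ddt\int\omega\theta\dxi\le\int R\theta\dxi-\int\big[\kk'\B(P)+e(1-P)\big]\dx+\eps_1\Gamma(0,\tau)+\mathcal C,
\end{equation}
where $\mathcal C=0$ if $N=1$, while for $N\ge2$
\begin{equation}\label{curv}
\mathcal C\le\frac{C'}t\qquad\text{and}\qquad\mathcal C\le\frac{N-1}{ct}\int\omega y\sigma\dxi+C't^{-3/2}+\frac{C'}{t^2}\int\omega(\theta+w_-)\dxi .
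\end{equation}
\end{lemma}

\begin{proof}
For $z\ge0$ we have $h\omega=b\m\Gamma$ and $\kk=(b-DQ)\m\Gamma$. So the case $N=1$ is Proposition \ref{p:id}, with $\bar\omega=C\rho e^{-\eps z_+}$ on each bounded time interval.

Let $N\ge2$. For large $t$ we have $u>\xi_2$, hence $\omega(u,t)=0$, where $x\le c't$. We first check that $h\omega|P|^p$ is integrable in $\dx\dt$ on bounded time intervals. As in Lemma \ref{l:DG}, test the equation with $-x^{1-N}\zeta^p(\U(\delta)-U)_+$. The reaction term has a favorable sign and $\U(\delta)\le C\delta^\alpha$, so $\iint_{\{u\le\delta\}}|U_x|^p\le C\delta^{p'}$ on each unit square in $\{x\ge2\}$. As $|P|=|U_x|y^{-\alpha}$, this means $\iint_{\{\delta/2<u\le\delta\}}|P|^p\le C$. By Lemma \ref{l:rough}, the set $\{u>\delta/2\}$ meets $O(|\log\delta|)$ squares. It remains to sum over dyadic $\delta$.

We can now repeat the proof of Proposition \ref{p:id}, with the test function multiplied by $x^{1-N}$ and cut off near the origin. Two new terms appear on the right of \eqref{id}. The first comes from $\kk_1:=(p-1)\rho\Gamma|\dot\zeta_1|y/\sigma$, and equals
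\[
-\alpha\int\kk_1(|P|^p-P)\dx\le\alpha\int\kk_1\sigma\dxi\le\eps_1\Gamma(0,\tau).
\]
The second is $\int\nn\,\omega yP^{\langle p-1\rangle}\dx$. By \eqref{e1},
\[
P^{\langle p-1\rangle}\le P+C|1-P|+C\B(P)\le(1+Ct^{-1/2})P+Ct^{1/2}\B(P).
\]
Since $y\le C'h$ in $(0,\xi_2]$ and $x\ge c't$, the part with $\B$ turns $\kk$ into $\kk'$. We call the other part $\mathcal C$. Now $\omega yP=\partial_x\int_u^1\omega y\sigma\dxi$, so
\[
\int\frac{\omega yP}x\dx=\int\omega y\sigma\,\Pi\dxi,\qquad\Pi(\xi,t):=\int_{\{u\le\xi\}}\frac{\dx}{x^2}\le\frac1{c't}\quad\text{for }\xi\le\xi_2.
\]
By \eqref{apriori}, $X^+\le ct+w_+$ for large $t$. The set $\{x<ct+w_+:u\le\xi\}$ then has measure $\theta+w_-$, whence $\Pi\le(ct)^{-1}+(c't)^{-2}(\theta+w_-)$. As $y\sigma\le C'$ in $(0,\xi_2]$, we get \eqref{curv}.
\end{proof}

\section{Main results}

We begin with the pushed case, where $\rho$ is integrable and no damping is needed. Below, the dissipation $\D(t)$ is set equal to $+\infty$ on the null set of times at which $U_x(\cdot,t)\notin L^p$.

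\begin{thm}\label{t:pushed}
If $N=1$ and $c^*>c_\ell$, then \eqref{conv} holds with $\gamma=0$.
\end{thm}

\begin{proof}
By Proposition \ref{p:wave}, we can take $\omega=\rho$ and $j=0$ in \eqref{id}. Then $\kk=h\rho$, and $I:=\int\rho\theta\dxi$ satisfies
\[
I'=-\D,\qquad\D:=\int h\rho\,\B(P)\dx .
\]
By Lemma \ref{l:rough}, $I$ decreases to a finite limit $I_\infty$, and $\D$ is integrable.

Let $t_i\to\infty$ with $\D(t_i)\to0$. We have $\int h\rho P\dx=\int b\rho\dxi<\infty$, so \eqref{e1} gives $\int h\rho|1-P|\dx\to0$. By \eqref{degree},
\begin{equation}\label{incr}
\theta(\xi'',t)-\theta(\xi',t)=\int_{\{\xi'<u\le\xi''\}}(1-P)\dx .
\end{equation}
Put $k_i:=\theta(\frac12,t_i)$. Then $\theta(\cdot,t_i)-k_i\to0$ locally uniformly in $(0,1)$. Since $\int_\xi^1\rho\le Ch\rho$ for $\xi\ge\frac12$, Fubini's theorem also gives $\int_{1/2}^1\rho|\theta(\cdot,t_i)-k_i|\to0$. In $(0,\frac12]$ we have $-C\le\theta(\cdot,t_i)\le k_i+w$. So $k_i$ is bounded, because $I$ is, and dominated convergence yields $k_i\to k_\infty:=I_\infty/\int_0^1\rho$.

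By Lemma \ref{l:flat}, both $\theta(\xi,t_i)$ and $\underline\theta(\xi,t_i)$ tend to $k_\infty$, for every $\xi$ and every such sequence. As $\int_T^{T+1}\D\to0$, Lemma \ref{l:DG} applies with $\mathsf s(t)=ct-k_\infty$.
\end{proof}

\begin{thm}\label{t:pulled}
Let $c^*=c_\ell$ and let \eqref{H5} hold. If $N\ge2$, assume also $n=3$ and \eqref{spread}. Then \eqref{conv} holds with $\gamma=\frac{n+N-1}{p\lambda}$.
\end{thm}

\begin{proof}
The proof consists of four claims. In the first three, $\xi_1$ is fixed and we use the notation
\[
\omega:=\hat\rho\,\Gamma(z,t),\quad Z:=\int\omega\dxi,\quad q:=\frac QK=\Theta_z,\quad s:=1-(1-q)P,\quad\D:=\int h\omega\,\HH(s)\dx .
\]
By \eqref{G1}, \eqref{G2} and dominated convergence, $Z$ has a positive limit and $\int\omega(\Theta-\gamma\log t+w_-)\dxi$ has a finite limit.

\medskip
{\bf Claim 1.} Put $\tilde\theta:=\theta-\gamma\log t+C_0+w_-$. Then $I:=\int\omega\tilde\theta\dxi$ has a finite limit, and $\D$ is integrable at infinity.

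\smallskip
By \eqref{apriori}, $\tilde\theta\ge0$. We apply Lemma \ref{l:id} with $\tau=t$ and
\[
j:=-\dot\chi M\Gamma\,\zeta(zt^{-1/2-\beta/2}),
\]
where $0\le\zeta\le1$ is smooth, $\zeta=1$ in $(-\infty,1]$ and $\zeta=0$ in $[2,\infty)$. Define $\delta$ by $e=\kk'(pq+\delta)$. There are three ranges.

For $z<0$ we have $R=0$ and, by \eqref{M}, $|\delta|\le C/t$.

For $0\le z\le t^{1/2+\beta/4}$ we have
\[
\frac R\omega=-\dot\Lambda\int_0^zS-\dot\chi\,Q\,\frac M\m,\qquad\frac e\kk=\frac{DQ+\dot\chi M/\m}{b-DQ}.
\]
The leading parts of the two terms of $R/\omega$ are $\pm z^2/(4D_0t^2)$, and they cancel. Both $DQ$ and $\dot\chi M/\m$ have leading part $z/(2t)$, while $pq=2Q/\lambda$. Therefore
\[
|R|\le Ct^{-1-\beta/2}\omega,\qquad|\delta|\le Ct^{-1}\big((1+z)^{1-\vartheta}+t^{-\beta}z\big).
\]

For larger $z$ we have $|R|\le C(1+z)\omega$ and $|\delta|\le Ct^{\beta-1/2}$.

By \eqref{G3} and Lemma \ref{l:rough}, it follows that $\int R\tilde\theta\dxi\le Ct^{-1-\beta/2}(I+1)$. Next, \eqref{e2}, \eqref{degree}, \eqref{asy} and \eqref{G3} give
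\begin{align*}
-\int\big[\kk'\B(P)+e(1-P)\big]\dx&\le-\frac{c_0}4\D+\int\kk\Big(\frac p2q^2+C(q^3+q|\delta|+\delta^2)\Big)\sigma\dxi\\
&\le-\frac{c_0}4\D+\frac1K\int_0^\infty aQ^2\Gamma\dz+Ct^{-1-\beta}.
\end{align*}
For $z<0$ we used that $b\in L^1$. Since $Q\Gamma=-\Gamma_z$,
\[
\int_0^\infty aQ^2\Gamma\dz=A\Lambda\Gamma(0,t)+\int_0^\infty(aQ)_z\Gamma\dz=\frac n{2t}Z+O(t^{-1-\beta}).
\]
If $N\ge2$, then $\Gamma(0,t)\le t^{-3/2}$. Moreover $y\sigma=\alpha D$ for $z\ge0$, so \eqref{curv} gives
\[
\mathcal C\le\frac{\gamma_N}tZ+Ct^{-1-\beta}(I+1).
\]
Finally, $Z'=\int R\dxi$, $Rw_-=0$, and $\int\omega w_-\dxi$ is decreasing. So $I'$ is bounded by the right-hand side of \eqref{id2}, with $\tilde\theta$ in place of $\theta$, minus $\gamma Z/t$. The terms of order $1/t$ cancel, because $\gamma=\frac n{2K}+\gamma_N$. We are left with
\[
I'\le Ct^{-1-\beta/2}(I+1)-\frac{c_0}4\D,
\]
and the claim follows since $I\ge0$.

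\medskip
We call a sequence $t_i\to\infty$ good if $t_i\D(t_i)\to0$. By Claim 1, for every $\eps\in(0,\frac14)$ and every sequence $T_i\to\infty$ there is a good sequence with $t_i\in[(1-2\eps)T_i,(1-\eps)T_i]$.

\medskip
{\bf Claim 2.} There is $k_\infty\in\R$, independent of $\xi_1$, such that, along every good sequence and for every $r\in(0,1)$,
\begin{equation}\label{outer}
\int\omega|\theta-\Theta-k_\infty|\dxi\to0,\qquad\sup_{r\sqrt t\le z\le\sqrt t/r}|\underline\theta-\Theta-k_\infty|\to0 .
\end{equation}

\smallskip
We have $\int h\omega P\dx=\int b\omega\dxi\le C$. Optimizing in \eqref{e1}, we get $\sqrt t\int h\omega|s|\dx\le C\sqrt{t\D}\to0$. Put $\varphi:=\theta-\Theta$ and $\xi_*:=v(\sqrt t)$. As in \eqref{incr}, the increment of $\varphi$ between two levels is the integral of $s$ over the corresponding set. Hence
\[
\int\omega|\varphi-\varphi(\xi_*)|\dxi\le\int F_*(u)|s|\dx,
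\]
where $F_*(\xi):=\int_0^\xi\omega$ for $\xi\le\xi_*$ and $F_*(\xi):=\int_\xi^1\omega$ for $\xi>\xi_*$. Now $F_*\le C\sqrt t\,h\omega$. For $z\ge\sqrt t$ this follows from $Q\ge1/(C\sqrt t)$ and $\m\asymp z^{n-1}$. For $z<\sqrt t$ it follows from \eqref{M} and \eqref{G2}. Thus $\int\omega|\varphi-\varphi(\xi_*)|\dxi\to0$.

By Claim 1, $Z^{-1}\int\omega\varphi\dxi$ has a limit $k_\infty$ as $t\to\infty$. So $\varphi(\xi_*)\to k_\infty$ along good sequences, which gives the first part of \eqref{outer}. Two values of $\xi_1$ have a common good sequence, so they give the same $k_\infty$.

For $r\sqrt t/2\le z\le2\sqrt t/r$ we have $h\omega\ge1/(C_r\sqrt t)$. So the integral of $|s|$ over the corresponding set tends to $0$, and $\varphi\to k_\infty$ uniformly in this range. Lemma \ref{l:flat}, with $\tilde\sigma=(1-q)\sigma$, gives the second part of \eqref{outer}.

\medskip
{\bf Claim 3.} As $t\to\infty$, the function $(\underline\theta-\gamma\log t-k_\infty)_-$ tends to $0$ uniformly in $(0,\frac12]$, pointwise in $(\frac12,1)$, and in $L^1(\frac12,1)$.

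\smallskip
Fix $\eps>0$ and a good sequence $t_i$. Consider the barrier of Proposition \ref{p:bar} with $t_0=t_i$, $k=0$ and
\[
W=e^{-K(k_\infty-\eps)}\Gamma(z,t)+\eps\,\Gamma\big(z,t-(1-r^2)t_i\big)+\eps\,\Gamma(z,t+t_i).
\]
We check that $\bar\theta\le\underline\theta$ at time $t_i$, if first $r$ is small and then $i$ is large.

For $r\sqrt{t_i}\le z\le\sqrt{t_i}/r$ this follows from \eqref{outer} and the first term of $W$. By \eqref{G2},
\begin{align*}
\Gamma(z,r^2t_i)/\Gamma(z,t_i)&\ge r^{-n}e^{-1/(4D_0)}+o(1)&&\text{for }0\le z\le r\sqrt{t_i},\\
\Gamma(z,2t_i)/\Gamma(z,t_i)&\ge2^{-n/2}e^{1/(8D_0r^2)}+o(1)&&\text{for }z\ge\sqrt{t_i}/r,
\end{align*}
where we used that the second ratio is non-decreasing in $z$. In both ranges, $W\ge e^{K(C_0+1)}\Gamma$ at time $t_i$ for small $r$, and \eqref{apriori} applies. Finally, for small $r$ the second term carries at least half of $W(0,t_i)$, so $\bar\Lambda\ge\frac12\Lambda(r^2t_i)\ge\Lambda(t_i)$. Hence $\delta(t_i)\ge\delta_*(t_i)$, and \eqref{apriori} covers $z<0$ as well.

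By Proposition \ref{p:comp}, $\underline\theta\ge\bar\theta\ge\bar\theta|_{z=0}-\Delta(\xi,\delta(t))$ for all $t\ge t_i$. As $t\to\infty$,
\[
\bar\theta|_{z=0}-\gamma\log t\to-K^{-1}\log\big(e^{-K(k_\infty-\eps)}+2\eps\big),
\]
and $\Delta\to0$ pointwise, with $\Delta\le w_-\in L^1$. Since $\eps$ is arbitrary, the claim follows.

\medskip
{\bf Claim 4.} $\theta(\cdot,T)-\gamma\log T\to k_\infty$ in $L^1_{\rm loc}(0,1)$ as $T\to\infty$.

\smallskip
Here we run the heat kernel backward. Fix a large $\tau_0$ and a small $\eps>0$. For large $T$ choose $t_0\in[(1-2\eps)T,(1-\eps)T]$ in such a way that $t_0\D(t_0)\to0$ as $T\to\infty$. Put $k:=\gamma\log t_0+k_\infty-\eps$. In this step, $C$ does not depend on $\tau_0$, $\eps$ or $\xi_1$.

We apply Lemma \ref{l:id} on $[t_0,T]$ with $\tau:=T+\tau_0-t$ and
\[
\omega=\hat\rho\,\Gamma,\qquad j:=aQ\Gamma\ \text{ for }z\ge0,\qquad j:=A\Lambda\Gamma M/M(\tfrac12)\ \text{ for }z<0,
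\]
where $\Gamma$, $Q$, $\Lambda$ are evaluated at time $\tau$. The function $j$ is continuous at $z=0$.

For $z>0$ we have $e=0$ and $R=-\rho(\Gamma_t-\LL\Gamma)\le0$, by Lemma \ref{l:Gamma}. Moreover $\theta\ge k$ there for large $T$, by Claim 3. For $z<0$ we have
\[
R=\big(\dot\chi-A\Lambda/M(\tfrac12)\big)\omega\in[-C\omega/\tau,\,0],\qquad|e|\le C\kk'/\tau .
\]
So \eqref{id2}, together with \eqref{e2} for $q=0$, gives
\[
\ddt\int\omega(\theta-k)\dxi\le C\tau^{-1-n/2}\int_{1/2}^1(\theta-k)_-\dxi+C\tau^{-2-n/2}+\eps_1\tau^{-3/2}+\frac{C'}t .
\]
By Claim 3, the integral on the right tends to $0$ uniformly in $[t_0,T]$.

At $t=t_0$ we have $\eps T\le\tau\le3\eps T\le t_0$. Hence $\Gamma(z,\tau)\le C_\eps\Gamma(z,t_0)$, because $Q_t\le0$. Write
\[
\theta-k=(\theta-\Theta-k_\infty)+(\Theta-\gamma\log t_0)+\eps .
\]
Then \eqref{outer}, \eqref{G2} and \eqref{G3} give $\int\omega(\theta-k)\dxi\le C\eps+o(1)$ at $t=t_0$.

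We integrate up to $T$, use $k\le\gamma\log T+k_\infty$, and let $T\to\infty$ and then $\eps\to0$. The negative part is controlled by Claim 3, so
\[
\limsup_{T\to\infty}\int\hat\rho\,\Gamma(z,\tau_0)\,|\theta(\xi,T)-\gamma\log T-k_\infty|\dxi\le C\tau_0^{-1-n/2}+C\eps_1 .
\]
Restrict the integral to a compact subset of $(0,1)$. If $N\ge2$, let $\xi_1\to1$, so that $\eps_1\to0$. Then multiply by $\tau_0^{n/2}$ and let $\tau_0\to\infty$. Since $\tau_0^{n/2}\Gamma(\cdot,\tau_0)\to1$ locally uniformly, the claim follows.

\medskip
To conclude, put $\mathsf s(t):=ct-\gamma\log t-k_\infty$. By Claim 4, $X(\cdot,t)-\mathsf s(t)\to w$ in $L^1_{\rm loc}(0,1)$. These functions are monotone and $w$ is continuous, so the convergence is pointwise. Since $X\le X^+$, Claim 3 gives the same limit for $X^+$. Lemma \ref{l:DG} now yields \eqref{conv}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
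Here $g\equiv1$, $f\equiv0$, $d(\xi)=m^{p-1}\xi^{2-p}$ and $h(\xi)\le h'(0)\xi$. So \eqref{H1}--\eqref{H5} hold, and Remark \ref{r:kpp} gives $c^*=c_\ell$ and $\nu=\frac2p$. For \eqref{dnl} with Lipschitz $h$, the energy solution exists, is unique and obeys the comparison principle; see \cite[Section 2]{AV} and the references there. In particular, radial data give radial solutions. By the main theorem of \cite{AV}, under the present assumptions $u\to1$ uniformly in $\{|x|\le c't\}$ for every $c'\in(0,c^*)$. Thus Theorem \ref{t:pulled} applies to radial data. A general $u_0$ lies between two non-trivial data of the same class which are radial, possibly about different centers, and we conclude by comparison.
\end{proof}

\end{document}
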